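\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\HH}{\mathfrak H}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pin}{\Psi^{\rm in}_N}
\DeclareMathOperator{\Tr}{Tr}

\title[The mean-field limit down to zero range]{Bosons in dimension one with a spatially concentrated interaction: the mean-field limit down to zero range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ bosons on the line which interact only near an impurity of size $\ve$:
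\[
H_N=-\sum_j\partial_j^2+\frac gN\sum_{i<j}\frac1{\ve^2}\,w\Big(\frac{x_i}\ve,\frac{x_j}\ve\Big),\qquad w\ge0,\quad \int_{\R^2}w=1 .
\]
We prove that, as $N\to\infty$ and $\ve\to0$, a condensate evolves according to the NLS equation with a pointlike nonlinearity
\[
i\partial_t\vp=-\partial_x^2\vp+\al\,\delta_0|\vp|^2\vp,\qquad
\al=\lim\frac{g}{1+\frac{g}{2\pi N}\log\frac1\ve},
\]
provided that $g$ is bounded, the denominator is positive and the limit is finite. The range $\ve$ may vanish at any speed, both signs of $g$ are admitted, and the convergence holds for $H^1$ data up to the blow-up time. The previous derivation required a repulsive interaction whose range vanishes logarithmically slowly in $N$. In the focusing case we also derive the equation from an $N$-body Hamiltonian of exactly zero range.
\end{abstract}
\maketitle

\section{Introduction and results}

Schr\"odinger equations whose nonlinearity acts at a single point are standard models for waves which meet a thin nonlinear layer or a defect (see the review \cite{T}). In dimension one and for the cubic power the equation is $i\partial_t\vp=-\partial_x^2\vp+\al\delta_0|\vp|^2\vp$, with $\al\in\R$. It is understood in the integral form
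\begin{equation}\label{limit}
\vp(t,x)=U(t)\vp_0(x)-i\al\int_0^tU(t-t',x)\,|\vp(t',0)|^2\vp(t',0)\,dt',
\end{equation}
where $U(t)$ is the free group, with kernel $U(t,x)=(4\pi it)^{-1/2}e^{ix^2/4t}$. For $\vp_0\in H^1(\R)$ there is a unique maximal solution $\vp\in C([0,T_*);H^1(\R))$, and its $L^2$-norm is constant. For normalized data one has $T_*=\infty$ if $\al>-2$, while some solutions blow up if $\al<-2$ (see \cite{AT,HL}).

Cacciapuoti, Finco, Noja and Teta \cite{CFNT} obtained pointlike nonlinearities as limits of nonlinearities of shrinking support. For the defocusing cubic equation, convergence in $L^2$ uniformly in time is proved in \cite{HKV}. These results start from an equation which is already nonlinear. Here we are concerned with the problem of deriving \eqref{limit} from the \emph{linear} dynamics of many particles, with an interaction as concentrated as the limit equation suggests.

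On the space $\HH_N=L^2_{\rm sym}(\R^N)$ we consider
\begin{equation}\label{HN}
H_N=K+\frac gN\,W,\qquad K=-\sum_j\partial_j^2,\qquad W=\sum_{i<j}w_\ve(x_i,x_j),
\end{equation}
where $g\in\R$, $0<\ve<1$, $w_\ve(z)=\ve^{-2}w(z/\ve)$ for $z=(x,y)\in\R^2$, and
\begin{equation}\label{hypw}
w(x,y)=w(y,x),\qquad 0\le w(z)\le c\,(1+|z|)^{-4},\qquad\int_{\R^2}w=1 .
\end{equation}
This model, with $w$ of product form, is due to Adami and Lee \cite{AL}. They gave the first many-body derivation of \eqref{limit}, and to our knowledge the only one so far. They take $g>0$ and let $\ve$ vanish logarithmically slowly in $N$. In this regime the mean-field limit can be performed before the pointlike one, and the result is $\al=g$.

The relation between $\ve$ and $N$ does matter. The interaction concentrates on the sets $\{x_i=x_j=0\}$, which have codimension two. If $g>0$ and $\ve\to0$ at fixed $N$, it disappears altogether, so the two limits do not commute. If $g<0$ there is the further difficulty that the system may collapse. Similar questions have been studied for bosons in the plane: see \cite{JLP} for repulsive interactions of exponentially small range, and \cite{BDN,R} for attractive ones.

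We let $g=g_N$ and $\ve=\ve_N$ depend on $N$, we set $L=\log(1/\ve)$, and we assume
\begin{equation}\label{hypg}
\ve\to0,\qquad \sup_N|g|<\infty,\qquad 1+\frac{gL}{2\pi N}>0,\qquad
\al_N:=\frac{g}{1+\frac{gL}{2\pi N}}\longrightarrow\al\in\R .
\end{equation}
For a unit vector $\Psi\in\HH_N$ let $\gamma[\Psi]=\Tr_{2,\dots,N}|\Psi\ra\la\Psi|$. The initial data are unit vectors $\Pin\in\HH_N$ such that, for some normalized $\vp_0\in H^1(\R)$,
\begin{equation}\label{hypin}
\sup_N\|\partial_1\Pin\|<\infty,\qquad \Tr\big|\gamma[\Pin]-|\vp_0\ra\la\vp_0|\big|\to0 .
\end{equation}
The product states $\vp_0^{\otimes N}$ are an example. Our main result is the following.

\begin{teo}\label{main}
Assume \eqref{hypw}, \eqref{hypg} and \eqref{hypin}, and let $\vp$ be the maximal solution of \eqref{limit}. Then for every $T<T_*$
\begin{equation}\label{conv}
\sup_{t\in[0,T]}\Tr\big|\gamma[e^{-itH_N}\Pin]-|\vp(t)\ra\la\vp(t)|\big|\to0\qquad\text{as }N\to\infty .
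\end{equation}
\end{teo}

Suppose for instance that $g$ is fixed and $L/N\to\lambda$. If $\lambda=0$, which includes $\ve=N^{-\beta}$ for every $\beta>0$, then $\al=g$ whatever the sign and the size of $g$. If $0<\lambda<\infty$ and $g\lambda>-2\pi$, the coupling is renormalized to $\al=g/(1+g\lambda/2\pi)$. If $\lambda=\infty$ and $g>0$, the limit is free. For attractive interactions one can also remove the range first.

\begin{teo}\label{zero}
Assume \eqref{hypw}, let $\al<0$, and define $g$ by $1/g=1/\al-L/(2\pi N)$. For fixed $N\ge2$, as $\ve\to0$, the operator $H_N$ converges in the strong resolvent sense to a self-adjoint operator $H_N^0$. This operator acts as $K$ on the $H^2$ functions which vanish on the sets $\{x_i=x_j=0\}$. Under \eqref{hypin}, the convergence \eqref{conv} holds for every $T<T_*$ with $H_N^0$ in place of $H_N$.
\end{teo}

The proof rests on the idea of \cite{CFNT}. There, an energy bound uniform in $\ve$ gives H\"older continuity, so that the wave function can be frozen on the support of the interaction. The value of the error at the origin then satisfies a closed Abel inequality, and it controls the error everywhere. We apply this scheme to the $N$-body wave function, seen as a function of \emph{one} variable with values in $\HH_{N-1}$. Three further ingredients are needed. The first is a bound for $W$ with the exact coefficient of $L$ and an error linear in the number of particles. The second is a cutoff on the number of particles near the impurity, which commutes with $W$ and restores stability. The third is an approximate boundary condition, which produces $\al_N$.

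We also borrow several known devices. Following the Heisenberg evolution of the field goes back to Hepp \cite{He}. We measure condensation with a projection as in \cite{P}, and we cut off the initial energy as in \cite{ESY}. The splitting of a wave function into a regular part and the potential of a charge, and the normal ordering in Lemma \ref{pair}, come from the theory of point interactions in the plane \cite{DFT,DR}. The resolvent limit in Theorem \ref{zero} is of the kind studied in \cite{GH}.

Both theorems are proved in Section \ref{s:2}, which closes with some remarks.

Throughout, $c$ is a constant independent of $N$ and of $t\in[0,T]$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. We write $o(1)$ for a quantity which tends to zero as $N\to\infty$, uniformly in $t\in[0,T]$ and in the vectors subject to the stated bounds. Some proofs use an auxiliary parameter $s\in(0,1)$, on which $o(1)$ and $c_s$ may depend but $c$ may not. A quantity independent of $s$ which is at most $cs^{1/8}+o(1)$ for every $s$ is then at most $o(1)$.

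\section{Mean-field limit: convergence of the many-body dynamics and proof of Theorems \ref{main} and \ref{zero}}\label{s:2}

We use $K$ and $W$ on every $\HH_n$. We regard $\Psi\in\HH_n$ as a function $x\mapsto\Psi(x)\in\HH_{n-1}$ of the first variable, or as a function $z\mapsto\Psi(z)\in\HH_{n-2}$ of the first two. The annihilation operators $a(f)\Psi=\sqrt n\int\overline{f(x)}\Psi(x)\,dx$ satisfy $[a(f),a^*(f')]=\la f,f'\ra$. Let $h_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $h_t^x=h_t(\cdot-x)$, and for $z=(x,y)$ put $A_z(t)=a(h_t^x)a(h_t^y)$. Then
\begin{equation}\label{pull}
a(h^x_{t'})\,e^{-tK}=e^{-tK}a(h^x_{t+t'}),\qquad \|A_z(t)\|\le c\,n\,t^{-1/2}\quad\text{on }\HH_n .
\end{equation}
Each of the families $v_t=t^{1/4}h_t^x$, $v_t=t^{3/4}(h_t^x)'$ and $v_t=t^{1/2}h_t^x\otimes h_t^y$ satisfies $|\la v_t,v_{t'}\ra|\le c\min(t/t',t'/t)^{1/4}$. By the Schur test, $\int_0^\infty|\la v_t,f\ra|^2\,dt/t\le c\|f\|^2$. Since $\partial_th_t=h_t''$, we obtain on $\HH_n$
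\begin{equation}\label{schur}
\begin{gathered}
\int_0^\infty t^{-1/2}\|a(h_t^x)\Psi\|^2dt\le c\,n\|\Psi\|^2,\qquad
\int_0^\infty t^{1/2}\|a(\partial_th_t^x)\Psi\|^2dt\le c\|K^{1/2}\Psi\|^2,\\
\int_0^\infty\|A_z(t)\Psi\|^2dt\le c\,n^2\|\Psi\|^2 .
\end{gathered}
\end{equation}
We begin with two estimates whose constants do not depend on $n$ and $\ve$.

\begin{lem}\label{scales}
Let $\Psi\in\HH_n\cap H^1$, $\eta\in\HH_{n-2}$, $z\in\R^2$ and $0<s_1<s_2$. Then
\begin{equation}\label{sc1}
\big|\la\eta,(A_z(s_2)-A_z(s_1))\Psi\ra\big|^2\le c\|K^{1/2}\Psi\|^2\Big(\sup_{x}\int_{s_1}^{s_2}\frac{\|a(h_t^x)\eta\|^2}{t^{1/2}}\,dt+\|\eta\|^2\log\frac{s_2}{s_1}\Big).
\end{equation}
In particular
\begin{equation}\label{sc2}
\|(A_z(s_2)-A_z(s_1))\Psi\|^2\le c\Big(n+\log\frac{s_2}{s_1}\Big)\|K^{1/2}\Psi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The derivative of $\la\eta,A_z(t)\Psi\ra$ is $\la a^*(h_t^x)\eta,a(\partial_th_t^y)\Psi\ra$ plus the same term with $x$ and $y$ exchanged. Moreover $\|a^*(h_t^x)\eta\|^2=\|a(h_t^x)\eta\|^2+(8\pi t)^{-1/2}\|\eta\|^2$. Integrating in $t$, the Cauchy--Schwarz inequality and the second bound in \eqref{schur} give \eqref{sc1}. The first bound in \eqref{schur} then gives \eqref{sc2}.
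\end{proof}

\begin{lem}\label{pair}
There is $C_0>0$, depending only on $w$, such that on $\HH_n$
\begin{align}
W&\le\Big(\frac L{2\pi}-\frac{\log\mu}{4\pi}+C_0n\Big)(K+\mu), &&1\le\mu\le\ve^{-2},\label{W1}\\
e^{-\tau K}We^{-\tau K}&\le c\Big(n+\log\frac1\tau\Big)(K+1), &&0<\tau\le1 .\label{W2}
\end{align}
\end{lem}

\begin{proof}
We may assume $n\ge2$. Let $\mathcal Y=L^2_{\rm sym}(\R^2,w\,dz;\HH_{n-2})$ and define $B:\HH_n\to\mathcal Y$ by $(B\Psi)(z)=\binom n2^{1/2}\Psi(\ve z)$. Then $W=B^*B$, so \eqref{W1} amounts to a bound on the norm of $BGB^*$, where $G=(K+\mu)^{-1}=\int_0^\infty e^{-t(K+\mu)}dt$.

With respect to the probability measure $w\,dz'$, the operator $Be^{-tK}B^*$ has kernel $\frac12M_t(\ve z,\ve z')$, where $M_t(z,z')=e^{-tK/2}A_z(t/2)A_{z'}(t/2)^*e^{-tK/2}$. By the commutation relations and \eqref{pull},
\begin{align*}
M_t(z,z')={}&\big(h_t(x-x')h_t(y-y')+h_t(x-y')h_t(y-x')\big)e^{-tK}\\
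&+\sum h_t(x-x')\,a^*(h_t^{y'})e^{-tK}a(h_t^y)+A_{z'}(t)^*e^{-tK}A_z(t).
\end{align*}
The sum has four terms, obtained by the exchanges $x\leftrightarrow y$ and $x'\leftrightarrow y'$. We write $BGB^*=\mathcal D_\ve+\mathcal O_\ve$ according to the two lines of this formula.

The kernel of $\mathcal D_\ve$ is $\mathcal G(\ve|z-z'|\sqrt{K+\mu})$, where
\[
0\le\mathcal G(\rho):=\int_0^\infty\frac{e^{-t-\rho^2/4t}}{4\pi t}\,dt\le\frac1{2\pi}\log_+\frac1\rho+c .
\]
Since $\sup_z\int w(z')\log_+(1/|z-z'|)\,dz'<\infty$, the Schur test gives $\|\mathcal D_\ve\|\le\frac L{2\pi}-\frac{\log\mu}{4\pi}+c$.

We show that the kernel of $\mathcal O_\ve$ has operator norm at most $cn$ for all $z,z'$. For the four terms of the sum this follows from $h_t\le ct^{-1/2}$ and the first bound in \eqref{schur}. For the last term it suffices to prove that
\begin{equation}\label{disj}
\int_0^\infty\|e^{-tK/2}A_z(t)\eta\|^2dt\le c\,n\|\eta\|^2,\qquad\eta\in\HH_{n-2}.
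\end{equation}
By \eqref{pull},
\[
e^{-tK/2}A_z(t)\eta=e^{-tK/2}A_z(nt)\eta+\big(A_z(t/2)-A_z(nt-t/2)\big)e^{-tK/2}\eta .
\]
By the third bound in \eqref{schur} and a change of variable, the first term contributes at most $cn\|\eta\|^2$ to \eqref{disj}. By \eqref{sc2}, the second contributes at most $cn\int_0^\infty\la\eta,Ke^{-tK}\eta\ra\,dt\le cn\|\eta\|^2$. This proves \eqref{W1}.

For \eqref{W2} we replace $G$ with $(K+1)^{-1}e^{-2\tau K}=e^{2\tau}\int_{2\tau}^\infty e^{-t(K+1)}dt$. The first line of $M_t$ now contributes at most $c\int_{2\tau}^\infty e^{-t}dt/t\le c(1+\log\frac1\tau)$, and the second is estimated as before.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}, fix $T<T_*$, and take $N$ large. Choose $\nu\in(0,1)$ and then $r>0$ such that
\[
2C_0\nu\sup_N|\al_N|\le1,\qquad\sup_{t\in[0,T]}\int_{|x|\le3r}|\vp(t,x)|^2dx\le\frac\nu8 .
\]
Let $\chi\in C_c^\infty((-3r,3r);[0,1])$ be equal to $1$ on $[-2r,2r]$. On $\HH_n$, for $n\in\{N-1,N\}$, we switch off the interaction when too many particles are near the impurity:
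\[
m=\frac1N\sum_{j=1}^n\chi(x_j),\qquad\wt W=\one_{\{m<\nu\}}W,\qquad\wt H_n=K+\frac gN\wt W .
\]
The next proposition plays the role of the uniform $H^1$ bound of \cite{CFNT}.

\begin{prop}\label{apriori}
There is $C_1\ge1$, independent of $N$, such that $\EE_n:=N^{-1}\wt H_n+C_1\ge1$ for $n\in\{N-1,N\}$. Moreover, let $\Psi\in\HH_n$ with $\|\Psi\|_*:=\|\EE_n^{1/2}\Psi\|\le1$, and for an integer $k\ge1$ let $\Psi^{[k]}=\exp(-N^{-10k-5}K)\Psi$. Then
\begin{gather}
g^2\la\Psi,\wt W\Psi\ra\le cN^2,\qquad\|\one_{\{|x_1|>2r\}}\partial_1\Psi\|\le c,\label{ap1}\\
\|K^{1/2}\Psi^{[k]}\|\le c_kN^{1/2},\qquad\|(1+K)^{3/8}(\Psi-\Psi^{[k]})\|\le cN^{-k},\label{ap2}\\
\|\Psi\|_{H^{3/4}(\R;\HH_{n-1})}\le c,\qquad\|A_z(t)\Psi\|\le c_kN\quad(z\in\R^2,\ N^{-k}\le t\le1).\label{ap3}
\end{gather}
\end{prop}

\begin{proof}
We first prove $\EE_n\ge1$, \eqref{ap1} and
\begin{equation}\label{ap4}
\|K^{1/2}e^{-\tau K}\Psi\|^2\le c\Big(N+\log\frac1\tau\Big),\qquad0<\tau\le1 .
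\end{equation}
All three are immediate if $g\ge0$, so let $g<0$. Then $\al_N<0$ and
\begin{equation}\label{gap}
\frac N{|g|}=\frac L{2\pi}+\frac N{|\al_N|}\ge\Lambda+C_0\nu N,\qquad\text{where }\Lambda:=\frac L{2\pi}+C_0\nu N .
\end{equation}
Take smooth real functions with $\iota_0^2+\iota_1^2=1$, $\iota_0=1$ on $[-r,r]$, and $\iota_1=1$ outside $(-2r,2r)$. For $I\subset\{1,\dots,n\}$ let $\Psi_I=\prod_{j\in I}\iota_0(x_j)\prod_{j\notin I}\iota_1(x_j)\Psi$. Then $\sum_I|\Psi_I|^2=|\Psi|^2$, and the IMS localization formula gives
\[
\sum_I\sum_{j\in I}\|\partial_j\Psi_I\|^2+n\|\one_{\{|x_1|>2r\}}\partial_1\Psi\|^2\le\|K^{1/2}\Psi\|^2+cN\|\Psi\|^2 .
\]
On the support of $\Psi_I$ we have $m\ge|I|/N$, so $\wt W\Psi_I=0$ unless $|I|<\nu N$. On the same set $w_\ve(x_i,x_j)\le c$ unless $i,j\in I$, by \eqref{hypw}. As $\Psi_I$ is symmetric in the variables indexed by $I$, we can apply \eqref{W1} with $\mu=1$ to these variables. Summing over $I$ and using $\Lambda\ge C_0\nu N$, we get
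\[
\Lambda^{-1}\la\Psi,\wt W\Psi\ra+n\|\one_{\{|x_1|>2r\}}\partial_1\Psi\|^2\le\|K^{1/2}\Psi\|^2+cN\|\Psi\|^2
\]
for all $\Psi\in\HH_n\cap H^1$. By \eqref{gap}, $\Lambda^{-1}\ge|g|/N+C_0\nu g^2/N$. This proves $\EE_n\ge1$ and \eqref{ap1} for a suitable $C_1$.

Next let $G=(K+1)^{-1}$ and introduce the charge $\omega=\frac{|g|}NB\one_{\{m<\nu\}}\Psi\in\mathcal Y$. We have $\|\omega\|\le c$ by \eqref{ap1}, and $\la B\Psi,\omega\ra=\frac{|g|}N\la\Psi,\wt W\Psi\ra=\frac N{|g|}\|\omega\|^2$. Expanding the square and using \eqref{W1} and \eqref{gap},
\[
\|(K+1)^{1/2}(\Psi-GB^*\omega)\|^2=\la\Psi,(\wt H_n+1)\Psi\ra+\Big\la\omega,\Big(BGB^*-\frac N{|g|}\Big)\omega\Big\ra\le cN .
\]
On the other hand $\|K^{1/2}e^{-\tau K}GB^*\omega\|^2\le c(N+\log\frac1\tau)$ by \eqref{W2}. This proves \eqref{ap4}.

For either sign of $g$ and for $\sigma\in\{0,3/8\}$, \eqref{ap4} implies
\[
\|K^\sigma(1-e^{-\tau K})\Psi\|\le\int_0^\tau\|K^{1+\sigma}e^{-tK}\Psi\|\,dt\le c\int_0^\tau\frac{(N+\log\frac2t)^{1/2}}{t^{1/2+\sigma}}\,dt\le cN^{1/2}\tau^{1/10}.
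\]
Taking $\tau=N^{-10k-5}$ here and in \eqref{ap4} we obtain \eqref{ap2}. By symmetry $\|\partial_1\Psi^{[1]}\|\le c$, and the first bound in \eqref{ap3} follows. For the second, we estimate $A_z(t)(\Psi-\Psi^{[k]})$ and $A_z(1)\Psi^{[k]}$ by \eqref{pull}, and $(A_z(t)-A_z(1))\Psi^{[k]}$ by \eqref{sc2}.
\end{proof}

By the Sobolev embedding, \eqref{ap3} gives
\begin{equation}\label{holder}
\|\Psi(x)\|\le c\|\Psi\|_*,\qquad\|\Psi(x)-\Psi(x')\|\le c\,|x-x'|^{1/4}\|\Psi\|_* .
\end{equation}
For $\Psi\in\HH_N$ we denote by $S_\Psi=\frac gN\sum_{j\ge2}w_\ve(x_1,x_j)\Psi$ the interaction term of the first particle. For $\Xi\in\HH_{N-1}$,
\begin{equation}\label{Sform}
\la\Xi,S_\Psi(x)\ra=\frac{N-1}N\,g\int w_\ve(x,y)\la\Xi(y),\Psi(x,y)\ra\,dy .
\end{equation}
Suppose that $\Psi$ vanishes on $\{m\ge\nu\}$. Then \eqref{ap1} gives $|g|\,\|w_\ve(x_i,x_j)^{1/2}\Psi\|\le c\|\Psi\|_*$ for $i\ne j$. By the Cauchy--Schwarz inequality, \eqref{holder} and \eqref{Sform}, for $0\le\sigma\le1/2$,
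\begin{equation}\label{moment}
\int|x|^\sigma\|\EE_{N-1}^{-1/2}S_\Psi(x)\|\,dx\le c\,|g|\int|z|^\sigma w_\ve(z)\|\Psi(z)\|\,dz\le c\,\ve^\sigma\|\Psi\|_* .
\end{equation}
Thus $S_\Psi$ is close to a point source, and we now compute its strength. Let $q=q(t)=1-|\vp(t)\ra\la\vp(t)|$ act on the first variable, and let $\beta(t)=\al|\vp(t,0)|^2$.

\begin{lem}\label{charge}
Let $\Psi\in\HH_N$ vanish on $\{m\ge\nu\}$ and satisfy $\|\EE_N\Psi\|\le1$. Then for $t\in[0,T]$
\[
\Big\|\EE_{N-1}^{-1/2}\Big(\int S_\Psi(x)\,dx-\beta(t)\Psi(0)\Big)\Big\|\le c\,\big(\|q\Psi\|+\|(q\Psi)(0)\|\big)+o(1).
\]
\end{lem}

\begin{proof}
Note that $\|\Psi\|_*\le1$ and $\|H_N\Psi\|\le cN$. Fix $\Xi\in\HH_{N-1}$ with $\|\Xi\|_*\le1$. With $\tau=N^{-15}$, define two vectors of $\HH_{N-2}$ by
\[
\xi=g\int w_\ve(z)\Psi(z)\,dz,\qquad\eta=\Xi^{[1]}(0)=e^{-\tau K}\int h_\tau(x)\Xi(x)\,dx .
\]
Both have norm at most $c$, and $\|\eta-\Xi(0)\|\le c/N$ by \eqref{ap2}. We freeze $\Xi(y)$ at $y=0$ in \eqref{Sform}. By \eqref{holder} and \eqref{moment},
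\begin{equation}\label{step1}
\int\la\Xi,S_\Psi(x)\ra\,dx=\la\eta,\xi\ra+o(1).
\end{equation}

We next derive a boundary condition for $\xi$. Let $s_1=N^{-100}$ and $u=\int_0^{s_1}e^{t'\Delta}w_\ve\,dt'\in H^2(\R^2)$. Then $-\Delta u=w_\ve-e^{s_1\Delta}w_\ve$. Since $\int w_\ve=1$, Minkowski's inequality gives
\[
\|u\|+\sup_x\|u(x,\cdot)\|\le cs_1^{1/4}=cN^{-25}.
\]
Moreover $u(\ve z)=\int_0^{s_1/\ve^2}e^{t'\Delta}w(z)\,dt'$. The integrand is bounded, and for $t'\ge1$ it differs from $1/(4\pi t')$ by at most $c\,t'^{-5/4}(1+|z|^{1/2})$. Hence, whether or not $\ve^2\le s_1$,
\begin{equation}\label{ulog}
\Big|u(\ve z)-\frac L{2\pi}\Big|\le c\,(\log N+|z|^{1/2}).
\end{equation}
We test $H_N\Psi$ against $u\otimes\eta$ in $L^2(\R^N)$:
\begin{align*}
\la u\otimes\eta,H_N\Psi\ra={}&\Big\la\Big(w_\ve-e^{s_1\Delta}w_\ve+\frac gNuw_\ve\Big)\otimes\eta,\Psi\Big\ra\\
&+\la u\otimes K\eta,\Psi\ra+\frac gN\sum_{i<j,\ j\ge3}\la u\otimes\eta,w_\ve(x_i,x_j)\Psi\ra .
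\end{align*}
We have $\|(1+K)\eta\|\le cN^{15}$, so also $\sup_x\|\eta(x)\|+\sup_z\|\eta(z)\|\le cN^{15}$. It follows that $\|w_\ve(x_i,x_j)^{1/2}u\otimes\eta\|\le cN^{-10}$ for every pair in the sum. Therefore the left side and the second line are $O(N^{-9})$. By \eqref{ulog} and \eqref{moment},
\[
\frac gN\la uw_\ve\otimes\eta,\Psi\ra=\frac L{2\pi N}\la\eta,\xi\ra+O\Big(\frac{\log N}N\Big).
\]
If $g\neq0$, then $\la w_\ve\otimes\eta,\Psi\ra=\la\eta,\xi\ra/g$ and $1/g+L/(2\pi N)=1/\al_N$. As $\al_N$ is bounded, we conclude that
\begin{equation}\label{bc}
\la\eta,\xi\ra=\frac{\al_N}{\sqrt{N(N-1)}}\int w_\ve(z)\la\eta,A_z(s_1)\Psi\ra\,dz+o(1).
\end{equation}
For $g=0$ this identity is trivial.

We now pass from $s_1$ to a fixed $s\in(0,1)$. By \eqref{pull},
\[
a(h_{t'}^x)\eta=(N-1)^{-1/2}e^{-\tau K}\int h_{t'}(x-x')A_{(x',0)}(\tau)\Xi\,dx',
\]
and by \eqref{ap3} this vector has norm at most $cN^{1/2}$. We apply \eqref{sc1} to $\Psi^{[51]}$ and \eqref{pull} to $\Psi-\Psi^{[51]}$, and find
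\[
N^{-1}\big|\la\eta,(A_z(s)-A_z(s_1))\Psi\ra\big|\le cs^{1/4}+o(1)
\]
uniformly in $z$. Put $b=N^{-1/2}a(h_s)$. Then $\|N^{-1}A_z(s)-b^2\|\le c_s|z|$. Also $\|b^2\Psi\|\le c$ for $N\ge1/s$ by \eqref{ap3}, and $\|\eta-b\Xi\|\le cs^{1/8}+o(1)$ by \eqref{holder}. So \eqref{step1} and \eqref{bc} give
\begin{equation}\label{cubic}
\Big|\int\la\Xi,S_\Psi(x)\ra\,dx-\al\la b\Xi,b^2\Psi\ra\Big|\le cs^{1/8}+o(1).
\end{equation}

It remains to expand around the condensate. Write $b=\kappa b_0+b_1$, where
\[
b_0=N^{-1/2}a(\vp(t)),\qquad b_1=N^{-1/2}a(qh_s),\qquad\kappa=\la h_s,\vp(t)\ra=\vp(t,0)+O(s^{1/4}).
\]
On the spaces $\HH_n$ with $n\le N+2$, these operators and their adjoints have norm at most $c_s$, and their commutators have norm at most $c_s/N$. Hence
\[
\la b\Xi,b^2\Psi\ra-|\kappa|^2\la\Xi,b\Psi\ra=\big\la b^*\Xi,\big(b^*b_1+\kappa b_1^*b_0+|\kappa|^2(b_0^*b_0-1)\big)\Psi\big\ra+o(1).
\]
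For the same reason, and by \eqref{ap3},
\[
\|b^*\Xi\|+\|bb^*\Xi\|=\|b\Xi\|+\|b^2\Xi\|+o(1)\le c+o(1),\qquad\|b_1^*b_0\Psi\|\le\|b_1\Psi\|+o(1).
\]
On $\HH_N$ the operator $1-b_0^*b_0$ is the average of $q$ over the $N$ variables, so $\|(1-b_0^*b_0)\Psi\|\le\|q\Psi\|$. Finally, \eqref{holder} gives $b\Psi=\Psi(0)+O(s^{1/8})$ and $b_1\Psi=(q\Psi)(0)+O(s^{1/8})$. Altogether,
\[
\big|\al\la b\Xi,b^2\Psi\ra-\beta(t)\la\Xi,\Psi(0)\ra\big|\le c\,\big(\|q\Psi\|+\|(q\Psi)(0)\|\big)+cs^{1/8}+o(1).
\]
Together with \eqref{cubic} this proves the lemma, since $\Xi$ and $s$ are arbitrary.
\end{proof}

We now introduce the truncated dynamics to which Lemma \ref{charge} applies. Fix $E>1$; constants may depend on $E$ until we state otherwise. Choose smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta$ is supported in $[0,2E]$ and equals $1$ on $[1,E]$;
\item $\theta=\theta(m)$ equals $1$ for $m\le\nu/2$ and $0$ for $m\ge3\nu/4$;
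\item $\vartheta=\vartheta(m)$ equals $0$ for $m\le\nu/4$ and $1$ for $m\ge\nu/2$.
\end{itemize}
Here $m$ involves all $N$ variables. Since $\partial_j\theta=N^{-1}\theta'(m)\chi'(x_j)$ and $\chi'=0$ on $[-2r,2r]$, and likewise for $\vartheta$, \eqref{ap1} gives
\begin{equation}\label{comm}
\|[K,\theta]\Psi\|+\|[K,\vartheta]\Psi\|\le c\|\Psi\|_*,\qquad\|\EE_N\theta\Psi\|+\|\EE_N\vartheta\Psi\|\le c\|\EE_N\Psi\| .
\end{equation}
Define
\[
\wt\Phi_t=e^{-it\wt H_N}\zeta(\EE_N)\Pin,\qquad\Phi_t=\theta\,\wt\Phi_t .
\]
Then $\Phi_t$ vanishes on $\{m\ge\nu\}$, $\|\EE_N\Phi_t\|\le c$, and
\begin{equation}\label{eqPhi}
i\partial_t\Phi_t=H_N\Phi_t-[K,\theta]\wt\Phi_t .
\end{equation}
We let $\wt H_{N-1}$, $\EE_{N-1}$ and $P=\one(\EE_{N-1}\le2E)$ act on the variables $x_2,\dots,x_N$. Removing a particle does not increase $m$, so
\begin{equation}\label{split}
H_N\Psi=\wt H_N\Psi=-\partial_1^2\Psi+\wt H_{N-1}\Psi+S_\Psi\qquad\text{if $\Psi=0$ on }\{m\ge\nu\}.
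\end{equation}
We shall use the smoothing operator $J=e^{s\partial_1^2}$. For functions $f:\R\to\HH_{N-1}$,
\begin{equation}\label{J}
\|f-Jf\|+\|(f-Jf)(0)\|\le cs^{1/8}\|f\|_{H^{3/4}},\qquad\|Jf\|+\|(Jf)(0)\|\le c_s\|f\|_{H^{-1}}.
\end{equation}
The quantities to be controlled are
\[
X(t)=\|q(t)\Phi_t\|+\|(q(t)\Phi_t)(0)\|,\qquad Y(t)=\|\vartheta\wt\Phi_t\| .
\]

\begin{lem}\label{cut}
For $t\in[0,T]$ we have
\begin{gather}
\|(1-P)\Phi_t\|=o(1),\qquad\|q(0)\Phi_0\|=o(1),\label{cut1}\\
Y(t)\le c\int_0^tX(t')\,dt'+o(1),\qquad\|P[K,\theta]\wt\Phi_t\|\le cY(t)+o(1).\label{cut2}
\end{gather}
\end{lem}

\begin{proof}
We need two preliminary facts. Let $\chi_0=\chi-\la\vp,\chi\vp\ra$, where $\vp=\vp(t)$. As an operator, $\chi_0=\chi_0q+|q\chi_0\vp\ra\la\vp|$. So for $\Psi\in\HH_N$ with $\|\Psi\|\le1$,
\[
\|(m-\la\vp,\chi\vp\ra)\Psi\|\le\|q\Psi\|+N^{-1}\|a^*(q\chi_0\vp)a(\vp)\Psi\|\le2\|q\Psi\|+N^{-1/2}.
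\]
Since $\la\vp,\chi\vp\ra\le\nu/8$, this gives the first fact:
\begin{equation}\label{lln}
\|\one_{\{m\ge\nu/4\}}\Psi\|\le c\,(\|q\Psi\|+N^{-1/2}).
\end{equation}
The second concerns self-adjoint operators $\EE,\EE'\ge1$ and a bounded operator $M$ which maps the domain of $\EE$ into that of $\EE'$:
\begin{equation}\label{inter}
\|\zeta(\EE')M-M\zeta(\EE)\|\le c\,\|\EE'^{-1}M-M\EE^{-1}\|=c\,\|\EE'^{-1}(\EE'M-M\EE)\EE^{-1}\| .
\end{equation}
To see this, write $\zeta(\lambda)=\int f(k)e^{ik/\lambda}dk$ for $\lambda\ge1$, with $f$ a Schwartz function, and apply Duhamel's formula to $e^{ik/\EE'}M-Me^{ik/\EE}$.

Take $M=J\theta$, $\EE=\EE_N$ and $\EE'=\EE_{N-1}$. By \eqref{split},
\[
N(\EE_{N-1}M-M\EE_N)\Psi=J\big(\partial_1^2(\theta\Psi)-S_{\theta\Psi}+[K,\theta]\Psi\big).
\]
By \eqref{moment} and \eqref{comm}, the right side of \eqref{inter} is at most $c_s/N$. With \eqref{J} and \eqref{ap3} we obtain
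\[
\big\|\Phi_t-\zeta(\EE_{N-1})J\theta e^{-it\wt H_N}\Pin\big\|\le cs^{1/8}+o(1).
\]
This proves the first claim in \eqref{cut1}, because $(1-P)\zeta(\EE_{N-1})=0$. By \eqref{hypin} we have $\|q(0)\Pin\|=o(1)$, and then $\|J\theta\Pin-\Pin\|\le cs^{1/8}+o(1)$ by \eqref{lln} and \eqref{J}. As $q(0)$ commutes with $\zeta(\EE_{N-1})$, the second claim follows.

Now take $M=\vartheta$ and $\EE=\EE'=\EE_N$, which gives $\|[\zeta(\EE_N),\vartheta]\|\le c/N$. Hence $Y(0)=o(1)$ by \eqref{lln}, and $Y(t)\le\|P'\vartheta\wt\Phi_t\|+c/N$, where $P'=\one(\EE_N\le2E)$. By Duhamel's formula,
\[
Y(t)\le\int_0^t\|P'[K,\vartheta]\wt\Phi_{t'}\|\,dt'+o(1).
\]
The operator $[K,\vartheta]P'$ has norm at most $c$, and its range consists of functions supported in $\{\nu/4\le m\le\nu/2\}$. On this set $\wt\Phi_{t'}=\Phi_{t'}$. By duality and \eqref{lln}, the integrand is at most $cX(t')+o(1)$.

Finally, write $K=-\partial_1^2+K'$. By \eqref{ap1}, $\|[\partial_1^2,\theta]\wt\Phi_t\|\le c/N$ and $\|[K',\theta]P\|\le c$. The functions in the range of $[K',\theta]$ are supported where $\vartheta=1$, so duality gives the last claim.
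\end{proof}

We can now prove convergence at the impurity, and deduce from it convergence in $L^2$.

\begin{lem}\label{abel}
As $N\to\infty$,
\[
\int_0^TX(t)^2dt\to0,\qquad\sup_{t\in[0,T]}\big(\|q(t)\Phi_t\|+Y(t)\big)\to0 .
\]
\end{lem}

\begin{proof}
Let $\Theta(t)=Pe^{it\wt H_{N-1}}\Phi_t$, a function of $x\in\R$ with values in $\HH_{N-1}$. It is continuous in time with values in $H^2$, and $C^1$ with values in $L^2$. By \eqref{eqPhi} and \eqref{split},
\[
i\partial_t\Theta=-\partial_x^2\Theta+Pe^{it\wt H_{N-1}}\big(S_{\Phi_t}-[K,\theta]\wt\Phi_t\big).
\]
By \eqref{moment} with $\sigma=1/2$, the distribution $P(S_{\Phi_t}-\delta_0\int S_{\Phi_t})$ has $H^{-1}$ norm at most $c\sqrt\ve$. Lemma \ref{charge} and \eqref{cut2} then give
\[
i\partial_t\Theta=\big(-\partial_x^2+\beta(t)\delta_0\big)\Theta+\delta_0F_1+Q_1+R,
\]
where $\|F_1\|_{\HH_{N-1}}+\|Q_1\|_{L^2}\le c(X+Y)+o(1)$ and $\|R\|_{H^{-1}}=o(1)$. The function $\vp\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$ solves the homogeneous equation, and $\beta$ is real. So the partial scalar product in $x$ satisfies $i\partial_t\la\vp,\Theta\ra=\la\vp,\delta_0F_1+Q_1+R\ra$. Therefore $\Theta^\perp=q\Theta=\Theta-\vp\otimes\la\vp,\Theta\ra$ solves
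\[
i\partial_t\Theta^\perp=-\partial_x^2\Theta^\perp+\delta_0F+Q+R,
\]
with $F=F_1+\beta\,\Theta^\perp(t,0)$ and $Q=Q_1-\vp\otimes\la\vp,\delta_0F_1+Q_1+R\ra$. Put $D(t)=\int_0^tX^2$. Since $\|\Theta^\perp(t,0)\|\le X(t)$, \eqref{cut2} yields
\begin{equation}\label{FQ}
\int_0^t\big(\|F\|^2+\|Q\|^2\big)\,dt'\le cD(t)+o(1).
\end{equation}
Define
\[
\Theta_1(t)=JU(t)\Theta^\perp|_{t=0}-i\int_0^tJU(t-t')\big(\delta_0F(t')+Q(t')\big)\,dt' .
\]
Then $J\Theta^\perp-\Theta_1$ is the Duhamel integral of $JR$. The function $q\Phi_t$ is bounded in $H^{3/4}$, so \eqref{J} and \eqref{cut1} give
\begin{equation}\label{back}
\|q\Phi_t\|\le\|\Theta_1(t)\|+cs^{1/8}+o(1),\qquad\|(q\Phi_t)(0)\|\le\|\Theta_1(t,0)\|+cs^{1/8}+o(1).
\end{equation}
The kernels of $U(t)$ and $JU(t)$ are bounded by $|t|^{-1/2}$. Expanding the square of the norm and using the group property, we get the first of the following two inequalities; the second is its dual:
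\[
\Big\|\int_0^tU(t-t')\delta_0F(t')\,dt'\Big\|^2\le c\sqrt t\int_0^t\|F\|^2dt',\qquad\int_0^t\|(U(t')f)(0)\|^2dt'\le c\sqrt t\,\|f\|^2 .
\]
The initial value of $\Theta^\perp$ is $o(1)$ in $L^2$ by \eqref{cut1}. From these bounds, \eqref{FQ}, and the Minkowski and Cauchy--Schwarz inequalities,
\begin{gather}
\|\Theta_1(t)\|^2\le cD(t)+o(1),\label{L2}\\
\int_0^t\|\Theta_1(t',0)\|^2dt'\le c\int_0^t\sqrt{t-t'}\,\big(\|F(t')\|^2+\|Q(t')\|^2\big)\,dt'+o(1).\notag
\end{gather}
We integrate by parts in the last integral and use \eqref{FQ} and \eqref{back}. Since $s$ is arbitrary, we arrive at the Abel inequality
\[
D(t)\le c\int_0^t\frac{D(t')}{\sqrt{t-t'}}\,dt'+o(1).
\]
Inserting it once into itself gives $D(t)\le c\int_0^tD+o(1)$, so $D(T)=o(1)$ by Gronwall's lemma. The remaining claim follows from \eqref{back}, \eqref{L2} and \eqref{cut2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
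The trace norm in \eqref{conv} is at most $c\|q(t)e^{-itH_N}\Pin\|$, so it remains to remove the cutoffs. Since $\vartheta=1$ for $m\ge\nu/2$, \eqref{comm} gives
\[
\|[K,\theta]\wt\Phi_t\|^2=\|[K,\theta]\vartheta\wt\Phi_t\|^2\le c\,\|\vartheta\wt\Phi_t\|\,\|\EE_N\vartheta\wt\Phi_t\|\le cY(t)=o(1).
\]
By \eqref{eqPhi} and unitarity, $\|\Phi_t-e^{-itH_N}\Phi_0\|=o(1)$. Moreover $\|\Phi_0-\zeta(\EE_N)\Pin\|\le Y(0)=o(1)$. Lemma \ref{abel} therefore gives
\begin{equation}\label{tail}
\limsup_N\sup_{t\in[0,T]}\|q(t)e^{-itH_N}\Pin\|\le\limsup_N\|\one(\EE_N>E)\Pin\| .
\end{equation}
From here on the constants do not depend on $E$. It suffices to find $\Psi_N'\in\HH_N$ with $\|\Psi'_N-\Pin\|\to0$ and $\|\Psi'_N\|_*\le c$. Indeed, the right side of \eqref{tail} is then at most $cE^{-1/2}$, and we let $E\to\infty$.

If $g\le0$ we take $\Psi_N'=\Pin$, since $\wt H_N\le K$. By \eqref{W1}, the same choice works if $g>0$ and $L\le N$.

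Let $g>0$ and $L>N$. Let $f(z)$ be equal to $0$ for $|z|\le\ve^{1/2}$, equal to $1$ for $|z|\ge\ve^{1/4}$, and interpolate linearly in $\log|z|$ in between. Set $f_N=\min_{i<j}f(x_i,x_j)$ and $\Psi_N'=f_N\Pin$. Then
\[
\|\Psi_N'-\Pin\|^2\le N\int_{|x|\le\ve^{1/4}}\|\Pin(x)\|^2dx\le cNe^{-N/4}.
\]
On the support of $f_N$ we have $W\le cN^2$ by \eqref{hypw}. The function $|\nabla f|^2$ is bounded by $cL^{-2}$ times a sum of at most $cL$ functions $\pi^{-1}\rho^{-2}\one_{\{|z|\le\rho\}}$, with dyadic radii $\rho\in[\ve,1]$. We apply \eqref{W1} to each of them, with $w=\pi^{-1}\one_{\{|z|\le1\}}$, and obtain on $\HH_N$
\[
|\nabla f_N|^2\le\sum_{i<j}|\nabla f(x_i,x_j)|^2\le c\,\frac{L+N}L\,(K+1)\le c\,(K+1).
\]
Hence $\|\Psi_N'\|_*\le c$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Fix $n=N$ and use the notation of the proof of Lemma \ref{pair}, with $\log\mu=4\pi(C_0N+1)$. By \eqref{W1}, $\Gamma_\ve:=N/|g|-BGB^*\ge1$ for small $\ve$, and
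\begin{equation}\label{krein}
(H_N+\mu)^{-1}=G+(BG)^*\,\Gamma_\ve^{-1}\,BG .
\end{equation}
Let $\Pi$ be the orthogonal projection of $\mathcal Y$ onto the constant functions, and let $B_0\Psi=\binom N2^{1/2}\Psi(0,0)\in\Pi\mathcal Y$. Since $H^2(\R^2)\subset C^{1/2}$, we have $BG\to B_0G$ in norm. We write
\[
\Gamma_\ve=\frac L{2\pi}(1-\Pi)+\Gamma_\ve',\qquad\Gamma'_\ve=\frac N{|\al|}-\Big(\mathcal D_\ve-\frac L{2\pi}\Pi\Big)-\mathcal O_\ve .
\]
By \eqref{schur}, the maps $\eta\mapsto(t^{-1/4}a(h_t^x)\eta)_{t>0}$ and $\eta\mapsto(A_z(t)\eta)_{t>0}$ are bounded into $L^2(dt)$. They depend on $x$ and $z$ only through translations, so they and their adjoints are strongly continuous in $x$ and $z$. The kernel of $\mathcal O_\ve$ is built from these maps and from bounded, strongly continuous multipliers such as $t^{1/2}h_t(x-x')e^{-t(K+\mu)}$, all evaluated at $\ve z,\ve z'$. By dominated convergence, $\mathcal O_\ve$ has a strong limit.

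Next, $\mathcal G(\ve\rho)-L/2\pi$ tends to a constant minus $\frac1{2\pi}\log\rho$, and its modulus is at most $c(1+|\log\rho|)$. Hence $\Gamma'_\ve\omega$ has a limit $\Gamma'\omega$ for every $\omega$ in the domain $\mathfrak D\subset\mathcal Y$ of $\log(K+\mu)$. On $\Pi\mathcal Y$, the operator $\Gamma_0=\Pi\Gamma'\Pi$ is a bounded symmetric perturbation of $\frac1{4\pi}\log(K+\mu)$. So it is self-adjoint on $\Pi\mathfrak D$, and $\Gamma_0\ge1$.

For $\omega\in(1-\Pi)\mathfrak D$ we have $\Gamma_\ve(2\pi\omega/L)\to\omega$. Since $\|\Gamma_\ve^{-1}\|\le1$, it follows that $\Gamma_\ve^{-1}(1-\Pi)\to0$ strongly. For $\omega\in\Pi\mathfrak D$ we have $\Gamma_\ve\omega\to\Gamma_0\omega+(1-\Pi)\Gamma'\omega$, and therefore $\Gamma_\ve^{-1}\Gamma_0\omega\to\omega$. Thus $\Gamma_\ve^{-1}\to\Gamma_0^{-1}\Pi$ strongly, and \eqref{krein} converges strongly to
\[
G+(B_0G)^*\,\Gamma_0^{-1}\,B_0G .
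\]
This operator is bounded below by $G$, hence injective. So it equals $(H_N^0+\mu)^{-1}$ for a self-adjoint operator $H_N^0$. If $\Psi\in H^2$ and $B_0\Psi=0$, it maps $(K+\mu)\Psi$ to $\Psi$, that is, $H_N^0\Psi=K\Psi$.

Strong resolvent convergence implies strong convergence of the unitary groups, uniformly on $[0,T]$. For each $N$ we can therefore choose $\ve_N\le1/N$ such that
\[
\sup_{t\in[0,T]}\|(e^{-itH_N}-e^{-itH_N^0})\Pin\|\le1/N .
\]
This choice satisfies \eqref{hypg}, with $\al_N=\al$ and $|g|\le|\al|$, and Theorem \ref{main} applies.
\end{proof}

We end with some comments on the scope of the results.

\begin{remark}
The only property of $e^{-itH_N}$ used in the proof is unitarity. All energy estimates concern $\wt H_n$, which is stable because \eqref{W1} is linear in the number of particles. This is why couplings $\al\le-2$ are admitted. The restriction $T<T_*$ enters through the choice of $r$ and through the $H^1$ norm of $\vp$.
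\end{remark}

\begin{remark}
The energy per particle of $\Pin$ need not converge to the energy of $\vp_0$. For a product state and fixed $g$ it tends to $\|\vp_0'\|^2+\frac g2|\vp_0(0)|^4$, while the evolution is governed by $\al$, which differs from $g$ when $g\lambda\neq0$. Under \eqref{hypin} alone we do not claim a rate of convergence.
\end{remark}

\begin{remark}
For fixed $g<0$, hypothesis \eqref{hypg} excludes $g\lambda\le-2\pi$. At $g\lambda=-2\pi$ the effective coupling diverges. Beyond this value two particles can bind to the impurity with an exponentially large energy, and Proposition \ref{apriori} is not available. We do not know whether \eqref{conv} holds in this metastable regime.
\end{remark}

\end{document}
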